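\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hdg}[2]{\mathcal{H}^{#1,#2}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Curves of degree at most five]
{A Short Proof of Irreducibility for Curves of Degree at Most Five
on a Cubic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris, Roth and Starr proved that on any smooth cubic threefold the
smooth curves of given degree $d\leq 5$ and given genus form an
irreducible family of dimension $2d$. We give a short proof. The
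rational curves are treated all at once by Hartshorne's connectedness
theorem, and each of the other cases takes one dimension count.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X\subset\PP^4$ be any smooth complex cubic threefold, and let
$\Hdg{d}{g}(X)$ be the open part of its Hilbert scheme whose points
are the smooth connected curves of degree $d$ and genus $g$. Our
purpose is to give a simpler proof of the following theorem of Harris,
Roth and Starr~\cite{HRS}.

\begin{thm}\label{thm-main}
Let $1\leq d\leq 5$. The space $\Hdg{d}{g}(X)$ is nonempty exactly
when $g=0$ or $(d,g)$ is one of $(3,1)$, $(4,1)$, $(5,1)$, $(5,2)$.
In each of these cases it is irreducible of dimension $2d$.
\end{thm}

The case of lines is classical~\cite{CG,AK}, and it is the starting
point both in~\cite{HRS} and here. The proof in~\cite{HRS} goes
through the pairs $(d,g)$ one at a time. It residuates in quadrics and
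cubic scrolls, examines each way in which the residual curve can
degenerate, and uses the Abel--Jacobi map of the twisted cubics.
Rational quartics and elliptic quintics on a general $X$ had been
treated in~\cite{MT}. Rational curves of all degrees have since been
handled by bend-and-break in the space of stable maps; see~\cite{CS}
and~\cite[theorem 7.9]{LT}, and~\cite{Ki} for a recent version in
higher dimension. For the extension of that method to genus one,
see~\cite{Fe,FO}.

We use no stable maps, no bend-and-break, no Abel--Jacobi maps and no
list of degenerate curves. We write a rational curve through a general
point of $X$ as a vector of polynomials with fixed leading
coefficient, and we allow the polynomials to have common roots. These
vectors form a connected affine complete intersection. By Hartshorne's
theorem, the graph recording which of its components meet in
codimension one is connected. Six of the vertices come from the six
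lines through the point, and a local computation shows that there are
at most six edges. So there is room for just one more vertex. This
settles genus zero.

In positive genus the residuations are those of~\cite{HRS}. For
$(3,1)$, $(4,1)$ and $(5,2)$ we only streamline their arguments. For
elliptic quintics we replace their case analysis by one estimate,
which also covers nonreduced residual curves.

Polynomial vectors with fixed leading coefficient are the based
quasi-maps of~\cite{FM}, and they are also used in~\cite{BS}. The
factorization property of based quasi-maps to flag varieties suggested
lemma~\ref{lem-branch}. Hartshorne's theorem has been used before to
prove that moduli spaces are irreducible, for instance in~\cite{MS}.

\subsection{Notation}

We work over $\CC$. Write $\PP^4$ as the space of lines in $V=\CC^5$,
and let $h$ be the hyperplane class. The equation of $X$ is
$\Phi(v)=\Phi(v,v,v)$, where $\Phi(\cdot,\cdot,\cdot)$ is a symmetric
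trilinear form. We write $\Mor_d$ for the scheme of morphisms
$\PP^1\to X$ of degree $d$, and $\Mor_d^b$ for the open subset of
those that are birational onto their image. A morphism $f:\PP^1\to X$
is \emph{free} if $H^1(f^*T_X\otimes\OO_{\PP^1}(-1))=0$.

\section{Preliminaries}

By the Lefschetz theorem, $H^4(X,\QQ)=\QQ$ and every surface in $X$ is
cut out by a hypersurface. In particular $X$ contains no plane and no
quadric surface.

\subsection{Deformation Theory and Connectedness}

We need the following standard facts; see~\cite[I.2.15, I.2.16,
II.1.2, II.3.10--11]{K} and recall that $K_X=-2h$.

\begin{prop}\label{prop-def}\
\begin{enumerate}
\item Every irreducible component of $\Hdg{d}{g}(X)$ has dimension at
least $2d$, and every irreducible component of $\Mor_d$ has dimension
at least $2d+3$.
\item For a projective scheme $R$, the tangent space to $\Hom(R,X)$ at
$\phi$ is $H^0(R,\phi^*T_X)$.
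\item The images of the non-free morphisms $\PP^1\to X$ of a given
degree lie in a proper closed subset of $X$.
\end{enumerate}
\end{prop}

For a scheme $Z$ of finite type and pure dimension $n$, the \emph{dual
graph} of $Z$ has a vertex for each irreducible component. Two
vertices are joined by an edge when the components meet in dimension
$n-1$.

\begin{thm}[{Hartshorne~\cite{Ha}; see also~\cite[theorem 18.12]{E}}]
\label{thm-conn}
If $Z$ is a connected complete intersection in an affine space, then
its dual graph is connected.
\end{thm}

\subsection{Curves on Surfaces in $X$}

\begin{lem}\label{lem-list}
For $1\leq d\leq5$, the space $\Hdg{d}{g}(X)$ is nonempty exactly in
the cases listed in theorem~\ref{thm-main}.
\end{lem}

\begin{proof}
A plane curve in $X$ has degree at most $3$. Any other smooth curve of
degree $d\leq 5$ has $g\leq d-3$, by Castelnuovo's bound. This leaves
only the listed cases.

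Conversely, a smooth hyperplane section $S$ of $X$ is the blow-up of
$\PP^2$ at six points. A smooth conic through exactly $6-d$ of them
gives a rational curve of degree $d$. For $d\geq3$, a smooth cubic
through exactly $9-d$ of them gives an elliptic curve of degree $d$.
If $C\subset S$ is a conic, a general member of the very ample system
$|h+C|$ has degree $5$ and genus $2$.
\end{proof}

\begin{lem}\label{lem-sweep}
Let $W$ be an irreducible subvariety of the Hilbert scheme of $X$
whose points are integral curves of degree $d\leq5$. If
$\dim W\geq 2d$, then the union of these curves is dense in $X$.
\end{lem}

\begin{proof}
Otherwise the closure of the union is an irreducible surface, of
degree at least $3$. On a resolution of this surface, the strict
transforms $C$ of general members of $W$ move in a family of dimension
at least $2d$. Hence $h^0(\OO_C(C))\geq 2d$, and since $C$ is
integral, $C^2\geq 2d-1$. The Hodge index theorem gives
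\[
d^2=(h\cdot C)^2\geq (h^2)(C^2)\geq 3(2d-1),
\]
which is false for $1\leq d\leq 5$.
\end{proof}

\section{Lines}\label{sec-lines}

The Fano scheme $F=\Hdg{1}{0}(X)$ is a smooth irreducible projective
surface~\cite{CG}, \cite[1.12, 1.16]{AK}. Let $p:P\to F$ be the
universal line and $e:P\to X$ the natural map. If $[y]\in X$ and
$V_0\subset V$ is a complement to $\CC y$, the fiber of $e$ over $[y]$
is the subscheme of $\PP(V_0)\cong\PP^3$ given by the equations
\begin{equation}\label{eqn-lines}
\Phi(w)=\Phi(y,w,w)=\Phi(y,y,w)=0
\end{equation}
in $w$. So $e$ is surjective. It is generically finite because
$\dim P=3$, and it has degree $6$ by B\'ezout's theorem. The next
lemma is also classical (compare~\cite[\S10]{CG}).

\begin{lem}\label{lem-incident}
For a general line $L\subset X$, the scheme $e^{-1}(L)$ is the
disjoint union of $p^{-1}([L])$ and a smooth irreducible curve
$\Gamma$.
\end{lem}

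\begin{proof}
Let $P'\subset P$ be the open set lying over the free lines. It is
nonempty by proposition~\ref{prop-def}(3). A free line has trivial
normal bundle, so $P'\to X$ is \'etale and $P'\times_XP$ is a smooth
threefold. By generic smoothness, its fiber $e^{-1}(L)$ over a general
$[L]\in p(P')$ is a smooth projective curve. One connected component
is $p^{-1}([L])$. Let $\Gamma$ be the union of the others.

Two distinct lines meet at most once, so $p$ maps $\Gamma$
homeomorphically onto its image. Since $3[L]=h^2$ in $H^4(X,\QQ)$, we
have $3p_*[\Gamma]=p_*e^*h^2$. The right side is the class of the
lines meeting a plane, which is the Pl\"ucker hyperplane class. Thus
$p(\Gamma)$ is an ample divisor on $F$, and is therefore connected.
\end{proof}

From now on we fix a dense open set $X^\circ\subset X$ such that
\begin{enumerate}
\item[(a)] every morphism $\PP^1\to X$ of degree at most $5$ whose
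image meets $X^\circ$ is free;
\item[(b)] $e$ is finite and \'etale over $X^\circ$;
\item[(c)] every line in $X$ that meets $X^\circ$ satisfies the
conclusion of lemma~\ref{lem-incident}.
\end{enumerate}
We can arrange (c) because the lines in a proper closed subset of $F$
sweep out at most a surface.

\section{Rational Curves}\label{sec-rat}

\subsection{Polynomial Vectors}

Fix $x\in V$ with $[x]\in X^\circ$. For $0\leq d\leq5$, let
$A_d\cong\CC^{5d}$ be the space of polynomials
\[
f(t)=xt^d+a_1t^{d-1}+\dots+a_d,\qquad a_j\in V.
\]
We set $f(\infty)=x$. Since $\Phi(x)=0$, the polynomial $\Phi(f(t))$
has degree less than $3d$. Let $Z_d\subset A_d$ be the subscheme
defined by its $3d$ coefficients. Let $U_d\subset Z_d$ be the open set
where $f(c)\neq0$ for all $c\in\CC$. The points of $U_d$ are the
morphisms $\PP^1\to X$ of degree $d$ that send $\infty$ to $[x]$.

\begin{lem}\label{lem-ci}
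The $3d$ equations of $Z_d$ have independent differentials at every
point of $U_d$. The scheme $Z_d$ is a connected complete intersection
of dimension $2d$, and $U_d$ is dense in it.
\end{lem}

\begin{proof}
Let $f\in U_d$. As $X$ is smooth, the partial derivatives of $\Phi$
along $f$ give a surjection
$V\otimes\OO_{\PP^1}(d)\to\OO_{\PP^1}(3d)$. By the Euler sequence its
kernel $K$ is an extension of $f^*T_X$ by $\OO_{\PP^1}$, so
$H^1(K(-1))=0$ by (a). Hence
\[
V\otimes H^0(\OO_{\PP^1}(d-1))\longrightarrow H^0(\OO_{\PP^1}(3d-1))
\]
is surjective. This map is the differential of the equations at $f$.
In particular $U_d$ is smooth of dimension $2d$.

Any $f\in Z_d\setminus U_d$ is the product of a monic scalar
polynomial of some degree $k\geq1$ and an element of $U_{d-k}$. Such
products depend on $k+2(d-k)<2d$ parameters. But every component of
$Z_d$ has dimension at least $5d-3d=2d$. So $U_d$ is dense and $Z_d$
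is a complete intersection. Finally, the substitution
$a_j\mapsto\tau^ja_j$ preserves $Z_d$, and letting $\tau\to0$ joins
every point to $xt^d$.
\end{proof}

Let $L_1,\dots,L_6$ be the lines in $X$ through $[x]$, and choose
$v_i\in V$ so that $x$ and $v_i$ span $L_i$. For $d\geq1$, let
$\Lambda_i^d\subset Z_d$ consist of the $f$ whose coefficients all lie
in $\CC x+\CC v_i$. It is an affine space of dimension $2d$, hence an
irreducible component of $Z_d$. Note that
\begin{equation}\label{eqn-six}
Z_1=\Lambda^1_1\cup\dots\cup\Lambda^1_6,\qquad
\dim(\Lambda_i^d\cap\Lambda_j^d)=d\quad(i\neq j).
\end{equation}

\subsection{Components Along the Boundary}

Let $2\leq d\leq5$, and let $N$ be an irreducible component of
$Z_{d-1}$. Define $\Delta_N\subset Z_d$ to be the closure of
\[
\{(t-c)u : c\in\CC,\ u\in N\}.
\]
The sets $\Delta_N$ are irreducible of dimension $2d-1$, and their
union is $Z_d\setminus U_d$. Define also
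\[
B_N=\{(c,u)\in\PP^1\times(N\cap U_{d-1}) : [u(c)]\in X^\circ\},
\qquad E_N=B_N\times_XP.
\]
A point of $E_N$ is a pair $(c,u)\in B_N$ together with a line in $X$
through $[u(c)]$. The variety $B_N$ is smooth and irreducible, and by
(b) the map $E_N\to B_N$ is an unramified covering of degree $6$.

When a curve of degree $d$ tends to $(t-c)u$, the lost degree
reappears as a line through $[u(c)]$. The next lemma says that this
line determines the component from which the curve came.

\begin{lem}\label{lem-branch}
The number of irreducible components of $Z_d$ that contain $\Delta_N$
is at most the number of connected components of $E_N$.
\end{lem}

\begin{proof}
Choose a linear form $\lambda$ on $V$ with $\lambda(x)=1$, and let
$V_0=\ker\lambda$. For
$(c,u,w,\eps)\in\CC\times A_{d-1}\times V_0\times\CC$, put
\[
f=\psi(c,u,w,\eps)=(t-c)u+\eps w\in A_d.
\]
Write $s=t-c$, $y=u(c)$ and $y'=u'(c)$. Expanding in powers of $s$
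gives
\begin{multline*}
\Phi(f)=\eps^3\Phi(w)+3\eps^2s\,\Phi(y,w,w)\\
+3\eps s^2\bigl(\Phi(y,y,w)+\eps\Phi(y',w,w)\bigr)
+s^3\bigl(\Phi(u)+\eps\rho\bigr),
\end{multline*}
where $\rho$ is polynomial in all the variables and has degree less
than $3d-3$ in $t$. Let $Y$ be the scheme of quadruples
$(c,u,w,\eps)$ satisfying
\begin{gather}
\Phi(w)=\Phi(y,w,w)=\Phi(y,y,w)+\eps\Phi(y',w,w)=0,\label{eqn-Y1}\\
\Phi(u)+\eps\rho=0\quad\text{identically in }t.\label{eqn-Y2}
\end{gather}
Then $\psi(Y)\subset Z_d$. Conversely, a quadruple with $\eps\neq0$
whose image lies in $Z_d$ belongs to $Y$.

Let $Y_N\subset Y$ be the locus where $\eps=0$, $w\neq0$,
$(c,u)\in B_N$ and $\lambda(y)\neq0$. When $\eps=0$, the
equations~\eqref{eqn-Y1} become~\eqref{eqn-lines}, and the $3d-3$
equations~\eqref{eqn-Y2} become those of $Z_{d-1}$. So $Y_N$ is a
$\CC^*$-bundle over a dense Zariski open subset of the smooth scheme
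$E_N$, and it has as many connected components as $E_N$.

At a point of $Y_N$, the equations~\eqref{eqn-Y1} have independent
derivatives in $w$, by (b). The equations~\eqref{eqn-Y2} have zero
derivatives in $w$, and independent derivatives in $u$ by
lemma~\ref{lem-ci}. Thus $Y$ is smooth along $Y_N$, and each connected
component of $Y_N$ meets only one irreducible component of $Y$. It now
suffices to show that each component $W\supset\Delta_N$ of $Z_d$ is
determined by some irreducible component $Y'$ of $Y$ that meets $Y_N$.

Choose $(c_0,u_0)\in B_N$ with $c_0\neq\infty$ and
$\lambda(u_0(c_0))\neq0$. Since $W\cap U_d$ is dense in $W$, it
contains a sequence $f_n$ converging to $(t-c_0)u_0$. The monic
polynomials $\lambda(f_n)$ have roots $c_n$ converging to $c_0$.
Divide $f_n$ by $t-c_n$. The remainder $f_n(c_n)$ is a nonzero vector
of $V_0$, so we can write
\[
f_n=(t-c_n)u_n+\eps_nw_n,\qquad w_n\in V_0,\quad \|w_n\|=1,\quad
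\eps_n\neq0.
\]
Here $u_n\to u_0$ and $\eps_n\to0$, and the quadruples
$(c_n,u_n,w_n,\eps_n)$ lie in $Y$. After passing to a subsequence,
they lie in one irreducible component $Y'$ and the $w_n$ converge. The
limit quadruple is a point of $Y'\cap Y_N$. The irreducible set
$\psi(Y')$ contains the points $f_n\in W$, at which $Z_d$ is smooth.
So $W$ is the unique component of $Z_d$ containing $\psi(Y')$.
\end{proof}

We say that a component of $Z_m$ \emph{contains the line} $L_i$ if it
contains the polynomial $t^{m-1}(xt+v_i)$. For example, $\Lambda_i^m$
contains $L_i$.

\begin{lem}\label{lem-mono}
If $N$ contains one of the lines $L_i$, then $E_N$ has at most two
connected components. If $N$ contains two of them, then $E_N$ is
connected.
\end{lem}

\begin{proof}
Over the connected subset $\{\infty\}\times(N\cap U_{d-1})$ of $B_N$,
the covering $E_N$ consists of six sheets $S_1,\dots,S_6$, one for
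each line $L_j$. Every connected component of $E_N$ contains one of
these sheets. So it is enough to show that if $N$ contains
$u_0=t^{d-2}(xt+v_i)$, then the five sheets $S_j$ with $j\neq i$ lie
in one connected component.

Let $j,k\neq i$. The map $c\mapsto[u_0(c)]$ identifies
$\PP^1\setminus\{0\}$ with the complement of a point in $L_i$. By (c),
the curve $\Gamma$ attached to $L_i$ is irreducible, so it stays
connected when finitely many points are removed. Hence there is a loop
$\gamma$ in $\PP^1\setminus\{0\}$, based at $\infty$, such that the
loop $[u_0(\gamma)]$ lies in $X^\circ$ and its monodromy takes $L_j$
to $L_k$. Take $u\in N\cap U_{d-1}$ close to $u_0$. Then $[u(\gamma)]$
is homotopic to $[u_0(\gamma)]$ in $X^\circ$, with the base point
$[x]$ fixed. So the loop $\gamma\times\{u\}$ in $B_N$ lifts to a path
from $S_j$ to $S_k$.
\end{proof}

\subsection{Irreducibility}

\begin{prop}\label{prop-seven}
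For $2\leq d\leq5$, the scheme $Z_d$ has exactly one irreducible
component $M_d$ other than $\Lambda_1^d,\dots,\Lambda_6^d$, and $M_d$
contains all six lines.
\end{prop}

\begin{proof}
By~\eqref{eqn-six} and induction, the components of $Z_{d-1}$ are the
$\Lambda_i^{d-1}$ and, if $d\geq3$, one component $M_{d-1}$ containing
all six lines.

Consider an edge of the dual graph of $Z_d$. Its two components do not
meet in the smooth set $U_d$, so their intersection contains some
$\Delta_N$. By lemmas~\ref{lem-branch} and~\ref{lem-mono}, only one
component contains $\Delta_N$ when $N=M_{d-1}$. At most two do when
$N=\Lambda_i^{d-1}$, and one of these is $\Lambda_i^d$. So the graph
has at most six edges, one for each $i$.

The graph is connected by theorem~\ref{thm-conn} and
lemma~\ref{lem-ci}, so it has at most seven vertices. No two of the
six vertices $\Lambda_i^d$ are adjacent, by~\eqref{eqn-six} and
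because $d<2d-1$. Hence there is a seventh vertex $M_d$, and all six
edges exist and end at $M_d$. Thus for each $i$ the component $M_d$
contains $\Delta_{\Lambda_i^{d-1}}$, and with it $t^{d-1}(xt+v_i)$.
\end{proof}

\begin{thm}\label{thm-rat}
For $1\leq d\leq5$, the space $\Mor_d^b$ is irreducible of dimension
$2d+3$, and $\Hdg{d}{0}(X)$ is irreducible of dimension $2d$.
\end{thm}

\begin{proof}
The embeddings form a nonempty open subset of $\Mor_d^b$, which maps
onto $\Hdg{d}{0}(X)$ with fibers $\mathrm{PGL}_2$. So it suffices to
treat $\Mor_d^b$. For $d=1$ it is a $\mathrm{PGL}_2$-bundle over $F$.

Let $d\geq2$. Each component of $\Mor_d^b$ is invariant under
$\mathrm{PGL}_2$ and has dimension at least $2d+3$, so its image
curves form a family of dimension at least $2d$. By
lemma~\ref{lem-sweep}, the map $f\mapsto f(\infty)$ to $X$ is dominant
on each component. Its fiber over any $[x]\in X^\circ$ is an open
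subset of $U_d$ disjoint from the $\Lambda_i^d$, hence an open subset
of $M_d$. The general fiber is therefore irreducible of dimension
$2d$. So there is only one component, and it has dimension $2d+3$.
\end{proof}

\section{Plane Cubics and Quartic Elliptic Curves}

\begin{thm}\label{thm-3141}
The spaces $\Hdg{3}{1}(X)$ and $\Hdg{4}{1}(X)$ are irreducible, of
dimensions $6$ and $8$.
\end{thm}

\begin{proof}
The elliptic cubics on $X$ are its smooth plane sections. They are
parametrized by an open subset of the $6$-dimensional Grassmannian of
planes in $\PP^4$.

For quartics, let $T$ be the set of all expressions
\[
\Phi=l_0q_0+l_1q_1+l_2q_2
\]
with linear forms $l_i$ and quadratic forms $q_i$. Since $X$ contains
no plane, the $l_i$ are independent and define a line in $X$. The
cubic forms vanishing on a line make up a space of dimension $31$, so
for given equations $l_i$ of a line in $X$ the $q_i$ vary in an affine
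space of dimension $45-31=14$. Thus $T$ is an affine bundle over a
$\mathrm{GL}_3$-bundle over $F$. It is irreducible of dimension
$2+9+14=25$.

The open subset of $T$ where $l_0=q_1=q_2=0$ defines a smooth curve
maps to $\Hdg{4}{1}(X)$. This map is onto, because the homogeneous
ideal of an elliptic quartic $C$ is generated by a linear form and two
quadrics. In the fiber over $[C]$, the form $l_0$ is determined up to
a scalar, and $q_1,q_2$ are general elements of the $7$-dimensional
space of quadratic forms vanishing on $C$. Then $l_1,l_2$ are
determined up to adding multiples of $l_0$, and these choices
determine $q_0$. So the fibers have dimension $1+14+2=17$, and
$\Hdg{4}{1}(X)$ is irreducible of dimension $8$.
\end{proof}

\section{Quintic Elliptic Curves}

Following~\cite{HRS}, we pass from an elliptic quintic to the residual
quartic in a cubic scroll. We keep the scroll fixed and let its map to
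$\PP^4$ vary.

Let $\Sigma\cong\mathbb{F}_1$ be the bundle of rank one quotients of
$\OO_{\PP^1}(1)\oplus\OO_{\PP^1}(2)$. Let $D$ be the section with
$D^2=-1$, and let $G$ be the class of a ruling. The tautological class
$H=D+2G$ is ample, with $H^2=3$. We have $\dim\Aut(\Sigma)=6$, and
$\dim|D+mG|=2m$ for $m\geq0$.

Let $I$ be the constructible set of pairs $(\phi,R)$, where
$\phi:\Sigma\to\PP^4$ is a morphism with $\phi^*h=H$ and
$R\in|D+3G|$, such that
\begin{enumerate}
\item[(i)] $\phi^*X$ is a divisor $C'+R$, and $\phi$ maps $C'$
isomorphically onto a smooth elliptic quintic $C\subset X$;
\item[(ii)] the image of every ruling meets $X^\circ$.
\end{enumerate}
Sending $(\phi,R)$ to $[C]$ defines a map $I\to\Hdg{5}{1}(X)$.

\begin{lem}\label{lem-lower}
If $C$ meets $X^\circ$, then the fiber of $I$ over $[C]$ has dimension
at least $7$.
\end{lem}

\begin{proof}
The set $C\setminus X^\circ$ is finite. So for all but finitely many
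$\eta\in\Pic^2(C)$, every fiber of the double cover $\pi:C\to\PP^1$
given by $|\eta|$ meets $X^\circ$. Fix such an $\eta$, and put
$\mathcal{E}=\pi_*\OO_C(h)$. The class $h-2\eta$ has degree $1$, so
$\mathcal{E}(-2)$ has $h^0=1$ and $h^1=0$. Hence
$\mathcal{E}\cong\OO_{\PP^1}(1)\oplus\OO_{\PP^1}(2)$. Linear forms
generate $\mathcal{E}$, since they separate points and tangent vectors
of $C$. The inclusion of $C$ therefore factors as
\[
C\hookrightarrow\Sigma\stackrel{\phi}{\longrightarrow}\PP^4,
\]
where $\phi^*h=H$ and (ii) holds. The image $C'\subset\Sigma$ has
$C'\cdot G=2$ and $C'\cdot H=5$, so its class is $2D+3G$.

The map $\phi$ is finite because $H$ is ample. Suppose that
$\phi(\Sigma)\subset X$. Since $H^2=3$, the map $\phi$ would be
birational onto a hyperplane section. Hyperplane sections of the
smooth hypersurface $X$ have isolated singularities, so they are
normal. Then $\Sigma$ would be isomorphic to a smooth cubic surface,
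which is false. So $\phi^*X=C'+R$, where $R$ has class
$3H-C'=D+3G$, and $(\phi,R)\in I$.

The group $\Aut(\Sigma)$ acts on the fiber over $[C]$, with finite
stabilizers because each $\phi$ is finite. It preserves the class $G$,
so different $\eta$ give different orbits. The fiber thus contains
infinitely many disjoint $6$-dimensional orbits.
\end{proof}

Each $R\in|D+3G|$ has the form $R_0+G_1+\dots+G_k$. Here $R_0$ is a
section of degree $R_0\cdot H=4-k$, the $G_j$ are rulings, not
necessarily distinct, and $0\leq k\leq3$. We identify $R_0$ with
$\PP^1$ by the projection. Let $I_k\subset I$ be the locus with a
given value of $k$.

\begin{lem}\label{lem-upper}
The map $(\phi,R)\mapsto(R,\phi|_R)$ is an injection of $I_0$ into
$|D+3G|\times\Mor_4^b$. For $k\geq1$ we have $\dim I_k\leq17-k$.
\end{lem}

\begin{proof}
The sheaf $\OO_\Sigma(-R)$ has degree $-1$ on the rulings, so it has
no cohomology, and $H^0(\OO_R)=\CC$. Also $H-R\sim-G$, so the
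restriction $H^0(\OO_\Sigma(H))\to H^0(\OO_R(H))$ is injective. It
follows that $\phi$ is determined by $\phi|_R:R\to X$. It also follows
that a linear form vanishing on $R$ vanishes on $C$. If $k=0$, the
curve $\phi(R)$ is therefore not planar. So it is neither a line nor a
conic, and $\phi|_R$ is birational onto its image. This proves the
first claim.

Let $k\geq1$. The divisor $R$ depends on $2(3-k)+k=6-k$ parameters.
Fix $R$. The map $\phi|_{R_0}$ has degree $m=4-k\leq3$, so either it
lies in $\Mor_m^b$ or it covers a line. In the first case it depends
on at most $2m+3$ parameters by theorem~\ref{thm-rat}. In the second
it depends on at most $2+(2m+1)$ parameters, which is the same number.

Finally, consider the fiber of $\Hom(R,X)\to\Hom(R_0,X)$ through
$\phi|_R$. Its tangent space there is
$H^0(R,(\phi|_R)^*T_X\otimes\mathcal{J})$, where $\mathcal{J}$ is the
ideal of $R_0$ in $R$. Adding the rulings to $R_0$ one at a time
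filters $\mathcal{J}$ with quotients $\OO_{G_j}(-1)$. By (ii) and (a)
each line $\phi(G_j)$ is free, so $T_X$ restricts on it to
$\OO(2)\oplus\OO\oplus\OO$. Each quotient thus contributes at most $2$
to the dimension of the tangent space. Altogether
\[
\dim I_k\leq(6-k)+\bigl(2(4-k)+3\bigr)+2k=17-k.\qedhere
\]
\end{proof}

\begin{thm}\label{thm-51}
The smooth elliptic quintics on $X$ form an irreducible family of
dimension $10$.
\end{thm}

\begin{proof}
Let $W$ be an irreducible component of $\Hdg{5}{1}(X)$, so that
$\dim W\geq10$. By lemma~\ref{lem-sweep}, the curves in $W$ that meet
$X^\circ$ and belong to no other component form a dense open subset.
Its preimage $I_W\subset I$ has dimension at least $\dim W+7\geq17$,
by lemma~\ref{lem-lower}. By lemma~\ref{lem-upper}, the set
$I_W\cap I_0$ has the same dimension as $I_W$, and it injects into
$|D+3G|\times\Mor_4^b$.

This product is irreducible of dimension $6+11=17$, by
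theorem~\ref{thm-rat}. Hence $\dim W=10$, and the image of
$I_W\cap I_0$ is a dense constructible subset. A second component
would give a second such subset, disjoint from the first, which is
impossible.
\end{proof}

\section{Quintic Curves of Genus $2$}

\begin{thm}\label{thm-52}
The smooth quintics of genus $2$ on $X$ form an irreducible family of
dimension $10$.
\end{thm}

\begin{proof}
Let $B$ be the variety of triples $(L,\Pi,Q)$, where $L\subset X$ is a
line, $\Pi$ is a hyperplane containing $L$, and $Q\subset\Pi$ is a
quadric surface containing $L$. It is a $\PP^6$-bundle over a
$\PP^2$-bundle over $F$, so it is irreducible of dimension $10$.

For $[C]\in\Hdg{5}{2}(X)$, Riemann--Roch gives $h^0(\OO_C(h))=4$ and
$h^0(\OO_C(2h))=9$. So $C$ lies on a quadric surface $Q$ in a
hyperplane $\Pi$. No component of $Q$ lies in $X$. Hence $Q\cap X$ is
a $1$-cycle of degree $6$, equal to $C+L$ for some line $L$. Thus
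every $C$ arises from a point of $B$, and that point determines $C$.

Let $W$ be a component of $\Hdg{5}{2}(X)$. The triples that give a
curve in $W$ and in no other component form a constructible subset of
$B$, of dimension at least $\dim W\geq10$. So $\dim W=10$ and this
subset is dense. Different components give disjoint subsets, so there
is only one.
\end{proof}

Theorem~\ref{thm-main} now follows from lemma~\ref{lem-list} and
theorems~\ref{thm-rat}, \ref{thm-3141}, \ref{thm-51}
and~\ref{thm-52}.

\end{document}
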